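\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\numberwithin{equation}{section}

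\title[Decomposition rank and symmetries of the CAR algebra]{Decomposition rank, the UCT and symmetries of the CAR algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a separable unital nuclear C*-algebra with a faithful trace $\tau$. We construct an order two automorphism of the CAR algebra whose crossed product has $A\otimes M_{2^\infty}$ as a $KK$-summand, and has finite decomposition rank exactly when $\tau$ is quasidiagonal. The crossed product is simple and strongly quasidiagonal, with stable rank one and nuclear dimension at most one. The construction works for every prime. It follows that the quasidiagonality of traces on nuclear C*-algebras and the UCT problem are each equivalent to a statement about the decomposition rank of crossed products of UHF algebras by finite cyclic groups. We also characterize, without the UCT, the simple monotracial $M_{2^\infty}$-stable crossed products of the CAR algebra by $\Z/2$.
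\end{abstract}
\maketitle

\section{Introduction}

Finite decomposition rank \cite{KW} forces finite nuclear dimension and strong quasidiagonality. How far one can go in the other direction has been asked since nuclear dimension was introduced \cite[Question 9.1]{WZ}. Eckhardt \cite{Eck} recently found strongly quasidiagonal C*-algebras of nuclear dimension one and infinite decomposition rank. His algebras are non-simple and have stable rank two, and the comparison property that detects them cannot fail in stable rank one.

For a simple unital quasidiagonal algebra of finite nuclear dimension, the decomposition rank is finite precisely when every trace is quasidiagonal \cite{BBSTWW,CETWW}. This is automatic under the UCT \cite{TWW}. Without the UCT, one might expect the question to be much easier for algebras already known to be quasidiagonal, and easier still for algebras that sit in the CAR algebra with index two. We show that it is not.

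\begin{thmx}[see Theorem \ref{thm:main}]
Let $p$ be a prime, let $M=M_{p^\infty}$, and let $A$ be a separable unital nuclear C*-algebra with a faithful trace $\tau$. There is an action of $\Z/p$ on $M$ whose crossed product $C$ is simple and strongly quasidiagonal, has stable rank one and nuclear dimension at most one, and is $KK$-equivalent to $M^{\oplus p}\oplus(A\otimes M)^{\oplus(p-1)}$. Moreover, $\dr C<\infty$ if and only if $\tau$ is quasidiagonal.
\end{thmx}

This reduces two problems about all nuclear C*-algebras (see \cite{STW}) to computing one invariant on one concrete class.

\begin{thmx}[see Corollaries \ref{cor:qd} and \ref{cor:uct}]
All traces on separable unital nuclear C*-algebras are quasidiagonal if and only if every crossed product $M_{2^\infty}\rtimes\Z/2$ has finite decomposition rank.

All separable nuclear C*-algebras satisfy the UCT if and only if, for $p=2,3$, every simple crossed product $M_{p^\infty}\rtimes\Z/p$ with real rank zero, torsion-free $K_0$ and trivial $K_1$ has decomposition rank zero.
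\end{thmx}

The quasidiagonality statement is also equivalent to the assertion that the quasidiagonal traces of a nuclear C*-algebra always form a face. Without nuclearity that assertion is false \cite{Mor}.

Blackadar \cite{Bla} discovered that a crossed product of the CAR algebra by $\Z/2$ need not be AF. Our last result determines which simple, monotracial, $M_{2^\infty}$-stable algebras occur, up to isomorphism and without the UCT.

\begin{thmx}[see Theorem \ref{thm:index}]
A simple separable unital nuclear $M_{2^\infty}$-stable C*-algebra with a unique trace is isomorphic to a crossed product $M_{2^\infty}\rtimes\Z/2$ if and only if it embeds unitally in $M_{2^\infty}$.
\end{thmx}

Theorem B is a reduction. We do not settle either problem, and we do not produce a simple analogue of Eckhardt's examples. In a recent preprint, Lin \cite{Lin} announces that all traces on simple separable unital nuclear C*-algebras are quasidiagonal. We neither use nor verify that result. Granting it, both sides of the first equivalence in Theorem B are true, and the algebras of Theorem A have decomposition rank at most one. It does not decide the second equivalence, and it does not give the $KK$-realization in Theorem A or Theorem C.

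The closest earlier reductions are due to Barlak and Szab\'o, who reduced the UCT problem to finite cyclic actions on $\mathcal O_2$ \cite{BS1} and on the Razak--Jacelon algebra \cite{BS2}, and to Dadarlat \cite{Dad}, who reduced it to tracially AF algebras. From Barlak and Szab\'o, and from Blackadar \cite{Bla} and Izumi \cite{Izu} before them, we take the idea of tensoring with a $KK$-contractible algebra whose crossed product is not $KK$-contractible. This hides $A$ in the underlying algebra and leaves it visible in the crossed product.

The new difficulty is to remember $\tau$. We must make the underlying algebra simple and monotracial while keeping a non-canonical trace on the crossed product, so the action has to stay weakly inner. We do this with a tower of Toeplitz--Pimsner algebras of correspondences of dimension slightly less than one. Using such algebras to gain simplicity within a $KK$-class goes back to Kumjian \cite{Kum}, and the traces we put on them are induced traces as in \cite{LN}. We then recover quasidiagonality of $\tau$ by Schafhauser's lifting method \cite{Sch1,CGSTW}. The inductive limit in Theorem C is modeled on the constructions in \cite{Izu,BS1}.

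\medskip
\noindent\textbf{AI Statement:} This article was written by an AI system, starting from \cite{Eck}.

\section{Results}

Throughout, $p$ is a prime, $\Gamma=\Z/p$ with identity $e$, and $M=M_{p^\infty}$ with trace $\tr$. Unless we say otherwise, $\Gamma$ acts trivially on $M$. The canonical unitaries of a crossed product are $u_g$. For $\chi\in\hat\Gamma$ we put $e_\chi=p^{-1}\sum_g\overline{\chi(g)}u_g$, so that $u_ge_\chi=\chi(g)e_\chi$.

A trace on a C*-algebra means a tracial state. A trace $\tau$ on a separable unital $A$ is \textbf{quasidiagonal} if there are ucp maps $\psi_n:A\to M_{k_n}$ with $\|\psi_n(ab)-\psi_n(a)\psi_n(b)\|\to0$ and $\tr_{k_n}\psi_n(a)\to\tau(a)$ for all $a,b\in A$. The quasidiagonal traces form a weak*-closed convex set. We begin by recording the main results that we import.

\begin{theorem}\label{thm:known}
Let $A$ be a separable nuclear C*-algebra, unital except in \textup{(3)}.
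\begin{enumerate}
\item \cite[Proposition 8.5]{BBSTWW}, \cite[Theorem B]{CETWW}. If $\dr A<\infty$, then all traces on $A$ are quasidiagonal. If $A$ is simple and $\cZ$-stable, then $\dimnuc A\le1$. If in addition $A$ is finite and all its traces are quasidiagonal, then $\dr A\le 1$.
\item \textup{(}The classification theorem; see \cite{CGSTW}.\textup{)} Among simple $\cZ$-stable such algebras satisfying the UCT, $A$ is determined by its $K$-groups, the class of its unit, its traces and their pairing with $K_0$.
\item \cite[Theorem A]{Sch2}. If $A$ satisfies the UCT and has a faithful trace, then it has a trace-preserving embedding in a simple unital AF algebra with a unique trace.
\item \cite[Theorem 4.4]{Pim}, \cite[Theorem 4.6.25]{BO}. If $X$ is a countably generated full correspondence over $A$ with injective unital left action, then its Toeplitz--Pimsner algebra $\mathcal T_X$ is nuclear and $A\to\mathcal T_X$ is a $KK$-equivalence.
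\end{enumerate}
\end{theorem}

We use two cases of (2). If $A$ as in (2) has a unique trace and $(K_0,[1],K_1)=(\Z[1/p],1,0)$, then $A\cong M$. If $A$ as in (2) is finite with real rank zero, torsion-free $K_0$ and trivial $K_1$, then $A$ is AF. Indeed, $K_0(A)$ is then a simple dimension group whose states correspond to the traces, so $A$ has the invariant of a simple AF algebra.

Every countably generated Hilbert $M$-module has the form $E=\bigoplus_k f_kM$ for projections $f_k\in M$, because hereditary subalgebras of $M\otimes\mathcal K$ have approximate units of projections. For $T\in\cL(E)$ write $T_{kl}=\langle f_k,Tf_l\rangle$. When $\sum_k\tr f_k<\infty$, put $\Tr_E(T)=\sum_k\tr(T_{kk})$. This is the canonical normal trace of $T\otimes 1$ in the commutant of the right action of $M''$ on $E\otimes_ML^2(M,\tr)$, so it does not depend on the decomposition.

\begin{lemma}\label{lem:module}
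Let $\rho$ be a faithful trace on a separable unital nuclear C*-algebra $C$, and let $\lambda>0$. There are a countably generated Hilbert $M$-module $E$ and a unital $*$-homomorphism $\pi:C\to\cL(E)$ with $\Tr_E\circ\pi=\lambda\rho$.
\end{lemma}

\begin{proof}
The cone $C_0(0,1]\otimes C$ is contractible, so it satisfies the UCT. Give it the faithful trace $h\mapsto\int_0^1\rho(h(s))\,ds$. Theorem \ref{thm:known}(3) provides a trace-preserving embedding $j$ of the cone in a simple unital AF algebra $(F,t)$.

For $s>0$ let $E(s)=\bigoplus_{k=1}^\infty f_kM$, where all $f_k$ are non-zero and $\sum\tr f_k=s$. Passing to a common refinement of two such sums shows that $E(s)$ depends only on $s$. Hence $E(s)\oplus E(s')\cong E(s+s')$.

Write $F=\overline{\bigcup F_n}$ with unital finite-dimensional subalgebras $F_n$. If $F_n=\bigoplus_iM_{k_i}$ has minimal projections $q_i$, represent it on $\bigoplus_i\C^{k_i}\otimes E(\lambda t(q_i))\cong E(\lambda)$. The representation of $F_{n+1}$ restricts to one unitarily equivalent to that of $F_n$. After conjugating inductively, we obtain a unital $\pi_0:F\to\cL(E(\lambda))$ with $\Tr\circ\pi_0=\lambda t$.

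Let $E$ be the closed span of $\pi_0j(C_0(0,1]\otimes C)E(\lambda)$. The cone acts non-degenerately on $E$, so its multipliers $1\otimes C$ give a unital $\pi:C\to\cL(E)$. Let $z$ be the identity function on $(0,1]$. On $E(\lambda)\otimes_ML^2(M,\tr)$, the operators $\pi_0j(z^{1/n}\otimes c)$ converge strongly to $\pi(c)\otimes 1$, extended by zero. Therefore
\[
\Tr_E\pi(c)=\lim_n\lambda\rho(c)\int_0^1s^{1/n}\,ds=\lambda\rho(c).\qedhere
\]
\end{proof}

\begin{definition}
A pair $(P,\sigma)$ is \textbf{admissible} if $P$ is a separable unital nuclear $\Gamma$-C*-algebra that has a faithful trace, and $\sigma$ is a trace on $P\rtimes\Gamma$ such that each $u_g$ lies in the $\|\cdot\|_{2,\sigma}$-closure of $P$. We do not require $\sigma$ to be faithful.
\end{definition}

The next lemma is the main step. It nearly collapses the trace space of $P$, while barely changing $\sigma$ on the cosets $Pu_g$, $g\ne e$.

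\begin{lemma}\label{lem:step}
Let $(P,\sigma)$ be admissible and let $0<\ve<1$. There are an admissible pair $(P',\sigma')$ and an equivariant unital inclusion $P\otimes M\subseteq P'$ such that:
\begin{enumerate}
\item $P\otimes M\to P'$ and $(P\rtimes\Gamma)\otimes M\to P'\rtimes\Gamma$ are $KK$-equivalences;
\item every non-zero element of $P$ is full in $P'$;
\item $\|\nu|_P-\nu'|_P\|\le2\ve$ for all traces $\nu,\nu'$ on $P'$;
\item for each $g\ne e$ there is $c_g\in\C$ with $|c_g-1|<\ve$ and $\sigma'(au_g)=c_g\sigma(au_g)$ for all $a\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha$ for the action, $D=P\otimes M$ and $\lambda=1-\ve$. Let $\eta>0$ be small; it is chosen at the end. Average a faithful trace on $P$ over $\Gamma$ and compose it with the canonical expectation. This gives a faithful trace $\mu$ on $P\rtimes\Gamma$ that vanishes on $Pu_g$ for $g\ne e$. Put $\rho=(1-\eta)\sigma+\eta\mu$.

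\emph{Step 1: a partition of unity.} We find positive $b_\chi\in P^\Gamma$, $\chi\in\hat\Gamma$, with $\sum b_\chi=1$, such that the numbers
\[
y_\omega(g)=\lim_{m\to\infty}\sum_\chi\overline{\chi(g)}\,\omega(b_\chi^{1/m}u_g),
\]
defined for any trace $\omega$ on $P\rtimes\Gamma$, satisfy $|y_\sigma(g)-1|<\eta$ for all $g$.

List $\hat\Gamma=\{\chi_1,\dots,\chi_p\}$ and put $h=\sum ke_{\chi_k}$. By admissibility and Kaplansky's density theorem, $h$ is the $\|\cdot\|_{2,\sigma}$-limit of a bounded sequence of self-adjoint $h_n\in P$. Since $h$ commutes with each $u_g$, we may average and take $h_n\in P^\Gamma$. Choose a continuous partition of unity $\phi_1,\dots,\phi_p$ on $\mathbb R$ with $\phi_k=1$ near $k$. Choose continuous $\phi_k':\mathbb R\to[0,1]$ equal to $1$ on the support of $\phi_k$ and to $0$ on $\{1,\dots,p\}\setminus\{k\}$. For every $m$ we have
\[
\phi_k(h_n)\le\phi_k(h_n)^{1/m}\le\phi'_k(h_n),
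\]
and both outer terms tend to $e_{\chi_k}$ in $\|\cdot\|_{2,\sigma}$. As $\sum_\chi\overline{\chi(g)}\sigma(e_\chi u_g)=1$, the elements $b_{\chi_k}=\phi_k(h_n)$ work for large $n$.

Since $|y_\mu(g)|\le p$, we also have $|y_\rho(g)-1|\le(p+2)\eta$. We take $\eta$ small enough that $\lambda|y_\rho(g)|<1$ for all $g$.

\emph{Step 2: the correspondence.} Apply Lemma \ref{lem:module} to $D\rtimes\Gamma=(P\rtimes\Gamma)\otimes M$ and $\rho\otimes\tr$. We get $E=\bigoplus f_kM$ and $\pi:D\rtimes\Gamma\to\cL(E)$ with $\Tr_E\circ\pi=\lambda\,\rho\otimes\tr$. Put
\[
Y=\bigoplus_\chi\overline{b_\chi D},\qquad X=E\otimes_MY.
\]
Here $M$ acts on the left of $Y$ as $1\otimes M$, and $D$ acts on the left of $X$ by $\pi\otimes1$. The formula
\[
\gamma_g(\xi\otimes y)=\pi(u_g)\xi\otimes\overline{\chi(g)}\,(\alpha_g\otimes\id)(y),\qquad y\in\overline{b_\chi D},
\]
makes $X$ a $\Gamma$-equivariant correspondence over $D$. Let $P'=\mathcal T_X$, with the induced action.

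Let $T_{k,\chi}\in P'$ be the creation operator of $f_k\otimes b_\chi^{1/2}$, taken in the summand indexed by $\chi$. These are contractions with mutually orthogonal ranges, and
\begin{equation}\label{eq:T}
\sum_\chi T_{k,\chi}^*\,d\,T_{k,\chi}=1\otimes\pi(d)_{kk}\qquad(d\in D).
\end{equation}
If $d\ge0$ is non-zero, then faithfulness of $\rho\otimes\tr$ makes the right side non-zero for some $k$. Since $M$ is simple and unital, this proves (2). It also shows that $X$ is full with injective left action.

By Theorem \ref{thm:known}(4), $P'$ is nuclear and $D\to P'$ is a $KK$-equivalence. The algebra $P'\rtimes\Gamma$ is the Toeplitz--Pimsner algebra of the correspondence $X\rtimes\Gamma$ over $D\rtimes\Gamma$, as the two have the same universal property (see \cite{BKQR}). So the same theorem gives the rest of (1).

Let $\nu$ be a trace on $P'$ and $a\in P_+$. Finite sums of the $T_{k,\chi}T_{k,\chi}^*$ are at most $1$, and $\nu$ restricts to $\tr$ on $M$. By \eqref{eq:T},
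\[
\nu(a)\ge\sum_{k,\chi}\nu(T_{k,\chi}^*aT_{k,\chi})=\sum_k\tr\pi(a)_{kk}=\lambda\rho(a).
\]
Thus $\nu|_P-\lambda\rho|_P$ is positive of norm $\ve$, which proves (3).

\emph{Step 3: traces on $P'$.} Let $\omega$ be $\sigma$ or $\rho$. Let $N$ be the von Neumann algebra generated by $D\rtimes\Gamma$ in the GNS representation of $\omega\otimes\tr$. Put
\[
\cH_0=L^2(N),\qquad\cH_{n+1}=X\otimes_D\cH_n,\qquad\cH=\bigoplus_{n\ge0}\cH_n.
\]
The Fock representation of $P'$ on $\cH$ and the unitaries $U_g=\bigoplus_n\gamma_g^{\otimes n}\otimes u_g$ form a covariant pair, which commutes with the right action of $N$. For a right $N$-module $\mathcal K$, let $\Tr_{\mathcal K}$ be the canonical faithful normal semifinite trace on the commutant of that action. Thus $\Tr_{\cH_0}$ is the trace of $N$.

Let $s_\chi$ be the support projection of $b_\chi$ on $\cH_n$, and let $\mathcal K_n=\bigoplus_\chi s_\chi\cH_n$. Then $\cH_{n+1}\cong E\otimes_M\mathcal K_n\cong\bigoplus_kf_k\mathcal K_n$. For $a\in P$, the operator $aU_g$ acts there as $\pi(au_g)\otimes V_g$, where $V_g=\bigoplus_\chi\overline{\chi(g)}U_g$ commutes with $M$.

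Suppose that $\Tr_{\cH_n}$ is finite. Then $m\mapsto\Tr_{\mathcal K_n}(mV_g)$ is a bounded tracial functional on $M$, hence a multiple of $\tr$. Summing over $k$, we see that $\Tr_{\cH_{n+1}}$ is finite and
\[
\Tr_{\cH_{n+1}}(aU_g)=\lambda\rho(au_g)\Tr_{\mathcal K_n}(V_g)
=\lambda\rho(au_g)\lim_{m\to\infty}\sum_\chi\overline{\chi(g)}\Tr_{\cH_n}(b_\chi^{1/m}U_g).
\]
By induction, $\Tr_{\cH_n}(aU_g)=\lambda y_\omega(g)(\lambda y_\rho(g))^{n-1}\rho(au_g)$ for $n\ge1$. Consequently $\Tr_\cH$ is finite and
\begin{equation}\label{eq:W}
\Tr_\cH(aU_g)=\omega(au_g)+W_\omega(g)\rho(au_g),\qquad W_\omega(g)=\frac{\lambda y_\omega(g)}{1-\lambda y_\rho(g)}.
\end{equation}

Take $\omega=\rho$. Then $D$ acts faithfully on $\cH_0$, so $P'$ acts faithfully on $\cH$. Normalizing $\Tr_\cH$ gives a faithful trace on $P'$.

Now take $\omega=\sigma$, and let $\sigma'$ be the trace on $P'\rtimes\Gamma$ obtained by normalizing $\Tr_\cH$. For $g\ne e$ we have $\rho(au_g)=(1-\eta)\sigma(au_g)$. So \eqref{eq:W} gives the identity in (4) with
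\[
c_g=\frac{1+(1-\eta)W_\sigma(g)}{1+W_\sigma(e)}.
\]
As $\eta\to0$, every $W_\sigma(g)$ tends to $\lambda/(1-\lambda)$. Hence $|c_g-1|<\ve$ for small $\eta$.

It remains to show that $u_g$ is in the $\|\cdot\|_{2,\sigma'}$-closure of $P'$. Let $S\in B(\cH)$ commute with $P'$. The ranges of the creation operators span a dense subspace of $\cH_0^\perp$, so $\cH_0$ reduces $S$. By admissibility of $(P,\sigma)$, the image of $D$ is weakly dense in $N$. Thus $S|_{\cH_0}$ is right multiplication by some element of $N$. Since $P'\cH_0$ spans a dense subspace, $S$ is right multiplication by that element on all of $\cH$. Hence $S$ commutes with $U_g$. By the bicommutant theorem, $U_g$ lies in the strong closure of the image of $P'$. Normality of $\Tr_\cH$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:model}
Let $(P_0,\sigma_0)$ be admissible, and suppose that $1\otimes\id:M\to P_0\otimes M$ is a $KK$-equivalence. There are a $\Gamma$-C*-algebra $B$, isomorphic to $M$ as a C*-algebra, and an equivariant unital inclusion $P_0\otimes M\subseteq B$ such that:
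\begin{enumerate}
\item $B\rtimes\Gamma$ is $M$-stable, and $(P_0\rtimes\Gamma)\otimes M\to B\rtimes\Gamma$ is a $KK$-equivalence;
\item there are a trace $\sigma$ on $B\rtimes\Gamma$ and non-zero scalars $c_g$ with $\sigma(au_g)=c_g\sigma_0(au_g)$ for all $a\in P_0$ and $g\ne e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Obtain $(P_{n+1},\sigma_{n+1})$ from $(P_n,\sigma_n)$ by Lemma \ref{lem:step} with $\ve=2^{-n-1}$. Let $B$ be the limit of
\[
P_0\otimes M\to P_1\to P_1\otimes M\to P_2\to\cdots.
\]
It is separable, unital and nuclear. A non-zero ideal of $B$ meets some $P_n$, so $B$ is simple by Lemma \ref{lem:step}(2). It has at most one trace by Lemma \ref{lem:step}(3). Both $B$ and $B\rtimes\Gamma$ are inductive limits of $M$-stable algebras, so they are $M$-stable \cite[Corollary 3.4]{TW}.

Extend each $\sigma_n$ to a state on $B\rtimes\Gamma$ and let $\sigma$ be a weak* cluster point. It is a trace. It satisfies (2), because the product of the constants from Lemma \ref{lem:step}(4) converges to a non-zero number.

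The map $\id\otimes 1:M\to M\otimes M$ is a $KK$-equivalence, and $P_n$ is $KK$-equivalent to $P_{n-1}\otimes M$ for $n\geq1$. By naturality, $P_n\to P_n\otimes M$ is a $KK$-equivalence for $n\ge1$. So all maps in the system are $KK$-equivalences, and the same argument applies to the crossed products. The Milnor sequence for nuclear inductive limits \cite[Theorem 1.14]{RS} now gives (1). It also shows that the unital map $M\to B$ is a $KK$-equivalence. Thus $B$ satisfies the UCT and has the invariant of $M$, and $B\cong M$ by Theorem \ref{thm:known}(2).
\end{proof}

We next make quasidiagonality of a trace into a linear condition. Let $\cQ$ be the universal UHF algebra and $\cQ_\infty=\ell^\infty(\cQ)/c_0(\cQ)$. Let $q:\cQ_\infty\to\cQ^\infty$ be the quotient by the sequences that tend to zero in $2$-norm. For non-separable second variable, $KK$ is the limit over separable subalgebras. Every separable subalgebra of $\cQ_\infty$ or $\cQ^\infty$ lies in a separable $\cQ$-stable one, so the groups $KK(A,\cQ_\infty)$ and $KK(A,\cQ^\infty)$ are $\Q$-vector spaces.

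Let $\tau$ be a trace on a separable unital nuclear $A$. There is a unital $*$-homomorphism $\theta_\tau:A\to\cQ^\infty$ along which every limit trace pulls back to $\tau$, and it is unique up to unitary equivalence. This is \cite[Theorem A]{CETW}, since limit traces have dense convex hull in the traces of $\cQ^\infty$ \cite[Theorem 8]{Oza}.

\begin{definition}
Write $[\tau]=[\theta_\tau]\in KK(A,\cQ^\infty)$, and let $L(A)=q_*KK(A,\cQ_\infty)$.
\end{definition}

The subspaces $L(\,\cdot\,)$ are preserved by pulling back along $KK$-classes. Uniqueness of $\theta_\tau$ gives $[\tau\circ\phi]=\phi^*[\tau]$ for unital $\phi$. It also gives
\begin{equation}\label{eq:linear}
\sum r_i\tau_i=0\ \text{ with }r_i\in\Q\quad\Longrightarrow\quad\sum r_i[\tau_i]=0.
\end{equation}
To see this, clear denominators and rewrite the relation as $\tau_1+\dots+\tau_n=\tau_1'+\dots+\tau'_n$. The two direct sums of $*$-homomorphisms into $M_n(\cQ^\infty)\cong\cQ^\infty$ are then unitarily equivalent.

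\begin{lemma}\label{lem:lift}
Let $\tau$ be a trace on a separable unital nuclear C*-algebra $A$. If $\tau$ is quasidiagonal, then $[\tau]\in L(A)$. The converse holds if $\tau$ is faithful.
\end{lemma}

\begin{proof}
By the Choi--Effros theorem, $\tau$ is quasidiagonal exactly when $\theta_\tau$ can be chosen to lift to a unital $*$-homomorphism into $\cQ_\infty$. This proves the first assertion. For faithful $\tau$, \cite[Theorem 7.10(i)]{CGSTW} provides such a lift whenever there is $\kappa\in KK(A,\cQ_\infty)$ with $q_*\kappa=[\tau]$ and $\kappa_0[1]=[1]$. So we need only arrange the condition on the unit.

Suppose that $q_*\kappa=[\tau]$. Write $\kappa_0[1]=[(v_n)]-[(w_n)]$ with projections $v_n,w_n$ in a fixed matrix algebra over $\cQ$. Let $r_n\in\Q$ be the difference of their unnormalized traces. Then $r_n\to1$, and we may assume $r_n>1/2$. Choose unital isomorphisms $\Phi_n$ from $\cQ$ onto corners of $M_2(\cQ)$ such that $\Phi_n(1)$ has unnormalized trace $1/r_n$ and lies above or below $e_{11}$.

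These induce $\Phi:\cQ_\infty\to M_2(\cQ_\infty)$, and $\Phi_*\kappa$ sends $[1]$ to $[1]$. On $\cQ^\infty$ they induce a unital map into $e_{11}M_2(\cQ^\infty)e_{11}=\cQ^\infty$ that preserves limit traces. By uniqueness of $\theta_\tau$, we still have $q_*\Phi_*\kappa=[\tau]$.
\end{proof}

We now define the algebra to which Proposition \ref{prop:model} will be applied.

\begin{definition}\label{def:seed}
Let $M^{\mathrm{reg}}=\bigotimes_{n=1}^\infty B(\ell^2\Gamma)\cong M$, where $\Gamma$ acts on each factor through conjugation by the regular representation. Put
\[
I=\{f\in C_0([0,1),M^{\mathrm{reg}}):f(0)\in\C1\}.
\]
For a separable unital nuclear $A$, with the trivial action, let $P_A$ be the unitization of $I\otimes A$. Evaluation at $0$ is an equivariant map $P_A\to A$. For $\chi\in\hat\Gamma$ define $\ve_\chi:P_A\rtimes\Gamma\to A$ by $\ve_\chi(au_g)=\chi(g)a(0)$.
\end{definition}

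\begin{lemma}\label{lem:seed}
Let $A$ be a separable unital nuclear C*-algebra.
\begin{enumerate}
\item $M\to P_A\otimes M$ is a $KK$-equivalence.
\item $(P_A\rtimes\Gamma)\otimes M$ is $KK$-equivalent to $M^{\oplus p}\oplus(A\otimes M)^{\oplus(p-1)}$.
\item Given integers $n_\chi$ with $\sum n_\chi=0$, there is $\xi\in KK(A,P_A\rtimes\Gamma)$ with $(\ve_\chi)_*\xi=n_\chi[\id_A]$ for all $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $I$ is the mapping cone of $\C\to M^{\mathrm{reg}}$, which becomes a $KK$-equivalence after tensoring with $M$. So $I\otimes A\otimes M$ is $KK$-contractible, and (1) follows.

Likewise, $I\rtimes\Gamma$ is the mapping cone of $C^*(\Gamma)\to M^{\mathrm{reg}}\rtimes\Gamma$. The target is AF. Its $K_0$-group is the limit of copies of the representation ring of $\Gamma$ under multiplication by the regular representation, and the dimension function identifies this limit with $\Z[1/p]$. We get an exact sequence
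\[
0\to K_0(I\rtimes\Gamma)\to\bigoplus_\chi\Z[e_\chi]\xrightarrow{\ \mathrm{sum}\ }\Z[1/p]\to K_1(I\rtimes\Gamma)\to0.
\]
The algebra $(I\rtimes\Gamma)\otimes M$ satisfies the UCT, so it is $KK$-equivalent to $M^{\oplus(p-1)}$. Since $P_A\rtimes\Gamma$ is a split extension of $C^*(\Gamma)$ by $(I\rtimes\Gamma)\otimes A$, this proves (2).

For (3), take $\beta\in K_0(I\rtimes\Gamma)=KK(\C,I\rtimes\Gamma)$ mapping to $\sum n_\chi[e_\chi]$. Let $\xi$ be $\beta\otimes[\id_A]$ followed by the inclusion of the ideal.
\end{proof}

\begin{lemma}\label{lem:twisted}
Let $\alpha$ be an action of $\Gamma$ on $B\cong M$, and let $g\in\Gamma$. As $\sigma$ ranges over the traces of $B\rtimes\Gamma$, the functionals $a\mapsto\sigma(au_g)$ on $B$ span a space of dimension at most one.
\end{lemma}

\begin{proof}
Let $R$ be the II$_1$ factor generated by $B$. By the Cauchy--Schwarz inequality, $\sigma(au_g)=\tr(av)$ for some $v\in L^2(R)$. The identity $\sigma(abu_g)=\sigma(b\alpha_g(a)u_g)$ gives $va=\alpha_g(a)v$ for $a\in B$. If $v,v'$ both satisfy this relation, then $v^*v'\in L^1(R)$ commutes with $B$ and so is a scalar. Thus a non-zero $v$ is a multiple of a unitary, and $v'\in\C v$.
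\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a separable unital nuclear C*-algebra with a faithful trace $\tau$. There is an outer action of $\Z/p$ on $M_{p^\infty}$ whose crossed product $C$ has the following properties.
\begin{enumerate}
\item $C$ is $KK$-equivalent to $M^{\oplus p}\oplus(A\otimes M)^{\oplus(p-1)}$.
\item $C$ is simple, $M$-stable and strongly quasidiagonal. It has real rank zero and stable rank one, and $\dimnuc C\le1$.
\item If $\tau$ is quasidiagonal, then $\dr C\le1$. Otherwise $\dr C=\infty$.
\item $\dr C=0$ if and only if $A\otimes M$ satisfies the UCT and has torsion-free $K_0$ and trivial $K_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_0=P_A$ and $C_0=P_0\rtimes\Gamma$. Put $\sigma_0=\tau\circ\ve_1$, where $1$ is the trivial character. Integrating $\tr\otimes\tau$ over $[0,1]$ gives a faithful trace on $P_0$, and $\|u_g-1\|_{2,\sigma_0}=0$. So $(P_0,\sigma_0)$ is admissible. By Lemma \ref{lem:seed}(1) we may apply Proposition \ref{prop:model}. Let $B$ and $\sigma$ be the result, and put $C=B\rtimes\Gamma$. Then $C$ is $M$-stable, and (1) follows from Lemma \ref{lem:seed}(2).

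\emph{The traces of $C$.} For $g\neq e$ we have $\sigma(u_g)=c_g\ne0$ and $\sigma(au_g)=\sigma(u_g)\tau(a(0))$ for $a\in P_0$. By Lemma \ref{lem:twisted}, every trace $\nu$ on $C$ is determined by the numbers $\nu(u_g)$, and satisfies
\begin{equation}\label{eq:nu}
\nu(au_g)=\nu(u_g)\,\tau(a(0))\qquad(a\in P_0,\ g\ne e).
\end{equation}
Put $t_\chi(\nu)=\nu(e_\chi)-1/p$. These real numbers sum to zero, and they determine $\nu$ because $\nu(u_g)=\sum_\chi t_\chi(\nu)\chi(g)$ for $g\ne e$. Thus $t=(t_\chi)$ identifies the trace space of $C$ with a compact convex set $\Delta$ in the hyperplane $\sum t_\chi=0$.

The set $\Delta$ contains a neighborhood of $0$ in this hyperplane. Indeed, given a small $t$, put $f(e)=1$ and $f(g)=c_g^{-1}\sum_\chi t_\chi\chi(g)$ for $g\ne e$. This function is hermitian and is small away from $e$, so it is a convex combination of characters. Hence $au_g\mapsto f(g)\sigma(au_g)$ is a convex combination of translates of $\sigma$ under the dual action. It is therefore a trace, and its coordinates are $t$. In particular, the rational points are dense in $\Delta$.

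The point $0$ is the canonical trace $\nu_0$. The regular representation embeds $C$ in the UHF algebra $M_p(B)$, whose trace restricts to $\nu_0$. So $C$ and $\nu_0$ are quasidiagonal.

\emph{Proof of (2).} If the action were inner, then $C\cong M^{\oplus p}$ and $K_0(C)$ would have rank $p$. But $[1_A]$ has infinite order, so (1) gives rank at least $2p-1$. Since $p$ is prime, the action is outer, and $C$ is simple \cite{Kis}. No unital representation of $C$ has a non-zero compact operator in its image, so $C$ is strongly quasidiagonal by Voiculescu's theorem \cite[Theorem 7.2.5]{BO}.

The $\Z[1/p]$-span of the classes $[e_\chi]$ is dense in the affine functions on $\Delta$. Hence $C$ has real rank zero and stable rank one by \cite[Theorems 6.7 and 7.2]{Ror2}. The bound on nuclear dimension is Theorem \ref{thm:known}(1).

\emph{Proof of (3).} Let $\nu$ be a trace with rational coordinates $t_\chi$. Evaluating on each $au_g$ and using \eqref{eq:nu}, we find $\nu|_{C_0}-\nu_0|_{C_0}=\sum_\chi t_\chi\,\tau\circ\ve_\chi$. By \eqref{eq:linear},
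\begin{equation}\label{eq:key}
[\nu|_{C_0}]-[\nu_0|_{C_0}]=\sum_\chi t_\chi\,\ve_\chi^*[\tau]\quad\text{in }KK(C_0,\cQ^\infty).
\end{equation}

Suppose that $\dr C<\infty$. Then all traces on $C$ are quasidiagonal, so the left side of \eqref{eq:key} lies in $L(C_0)$. Choose $\nu$ with $t_\chi\ne t_{\chi'}$ for some $\chi,\chi'$. Take $\xi$ from Lemma \ref{lem:seed}(3) with $n_\chi=1$, $n_{\chi'}=-1$ and all other entries zero. Applying $\xi^*$ to \eqref{eq:key} gives $(t_\chi-t_{\chi'})[\tau]\in L(A)$. By Lemma \ref{lem:lift}, $\tau$ is quasidiagonal.

Conversely, suppose that $\tau$ is quasidiagonal. Then \eqref{eq:key} shows that $[\nu|_{C_0}]\in L(C_0)$ whenever $\nu$ has rational coordinates. Restriction from $C$ to $C_0$ is bijective on both $KK(\,\cdot\,,\cQ_\infty)$ and $KK(\,\cdot\,,\cQ^\infty)$. For $C_0\otimes M\to C$ this is Proposition \ref{prop:model}(1). For $C_0\to C_0\otimes M=\varinjlim C_0\otimes M_{p^n}$ it follows from the Milnor sequence, since the connecting maps multiply by $p$, which is invertible on $KK$-groups with $\cQ$-stable second variable.

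Hence $[\nu]\in L(C)$. As $C$ is simple, $\nu$ is faithful, so it is quasidiagonal by Lemma \ref{lem:lift}. By density, all traces on $C$ are quasidiagonal. Theorem \ref{thm:known}(1) gives $\dr C\le1$.

\emph{Proof of (4).} Decomposition rank zero is equivalent to being AF \cite{KW}. By (1), the stated conditions hold for $A\otimes M$ exactly when they hold for $C$. They are necessary for $C$ to be AF. They are sufficient by (2) and the remark after Theorem \ref{thm:known}.
\end{proof}

In the two corollaries we also use that every crossed product $M\rtimes\Gamma$ is $\cZ$-stable. This is a special case of \cite[Theorem 1.1]{Sat}.

\begin{corollary}\label{cor:qd}
The following are equivalent.
\begin{enumerate}
\item Every trace on every separable unital nuclear C*-algebra is quasidiagonal.
\item Every simple separable unital strongly quasidiagonal C*-algebra with finite nuclear dimension has finite decomposition rank.
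\item Every crossed product $M_{2^\infty}\rtimes\Z/2$ has finite decomposition rank.
\item The quasidiagonal traces of every separable unital nuclear C*-algebra form a face of its trace space.
\end{enumerate}
\end{corollary}

\begin{proof}
An infinite-dimensional algebra as in (2) is $\cZ$-stable \cite{Win}. A crossed product as in (3) is either $M_{2^\infty}\oplus M_{2^\infty}$, or simple and $\cZ$-stable. So (1) implies (2) and (3) by Theorem \ref{thm:known}(1). Clearly (1) implies (4).

To prove (1), it is enough to treat faithful traces, since we may pass to the image of the GNS representation. Given $A$ with a faithful trace $\tau$, let $C$ be as in Theorem \ref{thm:main} with $p=2$. Each of (2) and (3) gives $\dr C<\infty$. So does (4): the quasidiagonal trace $\nu_0$ is the midpoint of any trace and its translate under the dual action, so all traces on $C$ are quasidiagonal. In each case $\tau$ is quasidiagonal by Theorem \ref{thm:main}(3).
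\end{proof}

\begin{corollary}\label{cor:uct}
The following are equivalent.
\begin{enumerate}
\item Every separable nuclear C*-algebra satisfies the UCT.
\item For $p=2,3$, every simple crossed product $M_{p^\infty}\rtimes\Z/p$ with real rank zero, torsion-free $K_0$ and trivial $K_1$ has decomposition rank zero.
\end{enumerate}
\end{corollary}

\begin{proof}
That (1) implies (2) follows from the remark after Theorem \ref{thm:known}.

If (1) fails, there is a separable nuclear $D$ with $K_*(D)=0$ that is not $KK$-contractible \cite[Corollary 8.4.6]{Ror1}. For $p=2$ or $p=3$, the algebra $D\otimes M_{p^\infty}$ is not $KK$-contractible. Otherwise $D\otimes Z_{2^\infty,3^\infty}$ would be, since the dimension drop algebra $Z_{2^\infty,3^\infty}$ is an extension of $M_{2^\infty}\oplus M_{3^\infty}$ by $C_0(0,1)\otimes M_{6^\infty}$. This is impossible because $Z_{2^\infty,3^\infty}$ is $KK$-equivalent to $\C$. Fix such a $p$.

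We supply a faithful trace as in \cite{Dad}. The unitization $D_1$ of $C_0(0,1)\otimes D$ is quasidiagonal \cite{Voi}, so it embeds unitally in some $\prod M_{k_n}/\bigoplus M_{k_n}$. Let $A\subseteq\prod M_{k_n}$ be its preimage. Then $A$ is separable, unital and nuclear, and it has a faithful trace. From the extension
\[
0\to\bigoplus M_{k_n}\to A\to D_1\to0
\]
we see that $K_0(A)$ is free, that $K_1(A)=0$, and that $A\otimes M$ fails the UCT. The crossed product of Theorem \ref{thm:main} then violates (2).
\end{proof}

We end with the isomorphism theorem. Its proof does not use the preceding construction.

\begin{theorem}\label{thm:index}
Let $M=M_{2^\infty}$, and let $A$ be a simple separable unital nuclear $M$-stable C*-algebra with a unique trace. Then $A$ embeds unitally in $M$ if and only if $A\cong M\rtimes\Z/2$ for some action of $\Z/2$ on $M$.
\end{theorem}

\begin{proof}
Every such crossed product embeds unitally in $M_2(M)\cong M$. Conversely, let $j:A\to M$ and $i:M\to A$ be unital embeddings, and put $\phi=ij$. Write $\approx$ for approximate unitary equivalence. Since $ji\approx\id_M$, we have $\phi^2\approx\phi$.

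Let $\iota:A\to A_\infty=\ell^\infty(A)/c_0(A)$ be the diagonal map, and let $J\subseteq A_\infty$ be the trace-kernel ideal. All unital embeddings $A\to A_\infty$ agree on traces. By \cite[Definition 2.3, Theorem 2.5, Propositions 2.6 and 2.7]{Sch3}, any two of them have a difference class $\langle\psi,\psi'\rangle\in KL(A,J)$ with these properties:
\begin{itemize}
\item $\langle\psi,\psi'\rangle=0$ if and only if $\psi$ and $\psi'$ are unitarily equivalent;
\item $\langle\psi,\psi'\rangle+\langle\psi',\psi''\rangle=\langle\psi,\psi''\rangle$;
\item for fixed $\psi'$, the classes $\langle\psi,\psi'\rangle$ are exactly those that vanish on $[1_A]$.
\end{itemize}
The same holds with $M_2(A)$ as the target. The class is that of the Cuntz pair formed by $\psi'$ and a unitary conjugate of $\psi$. So it is additive under direct sums and natural under reparametrizations of $A_\infty$. In particular, for unital endomorphisms of $A$,
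\begin{equation}\label{eq:cancel}
\psi\oplus\psi_1\approx\psi\oplus\psi_2\quad\Longrightarrow\quad\psi_1\approx\psi_2.
\end{equation}

Choose $\theta_\infty:A\to A_\infty$ with $\langle\theta_\infty,\iota\phi\rangle=-\langle\iota,\iota\phi\rangle$. Reparametrizations fix $\iota$ and $\iota\phi$, so $\theta_\infty$ is unitarily equivalent to all its reparametrizations. By \cite[Theorem 4.3]{Gab}, it is unitarily equivalent to $\iota\theta$ for a unital endomorphism $\theta$ of $A$. Additivity gives
\[
\id\oplus\theta\approx\phi\oplus\phi.
\]
Composing with $\phi$ on the left and using \eqref{eq:cancel} gives $\phi\theta\approx\phi$. Composing with $\theta$ on the right then gives $\theta\oplus\theta^2\approx\phi\oplus\phi\approx\theta\oplus\id$. Hence $\theta^2\approx\id$.

Let $B_n=M_2^{\otimes n}\otimes A$, and let $\theta$ and $\phi$ act on its last factor. Let $\Z/2$ act on $B_n$ through conjugation by $s_n=\diag(1,-1)^{\otimes n}\otimes1$. The maps $B_n\to B_{n+1}$, $x\mapsto\diag(x,\theta x)$, are equivariant. Let $B$ be their limit. They are approximately unitarily equivalent to the maps $x\mapsto\diag(\phi x,\phi x)$, which factor unitally through $M_2^{\otimes n}\otimes M$. By Elliott's intertwining argument \cite[Section 2.3]{Ror1}, $B$ is a unital inductive limit of copies of $M$. Thus $B\cong M$.

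Let $u$ be the canonical symmetry, and identify $B_n\rtimes\Z/2$ with $B_n\oplus B_n$ by $b+b'u\mapsto(b+b's_n,\,b-b's_n)$. The connecting maps become
\[
\Lambda_n(x,y)=\bigl(\diag(x,\theta y),\ \diag(y,\theta x)\bigr).
\]
Define $\mu_n:B_n\oplus B_n\to B_{n+1}$ and $\nu_n:B_n\to B_n\oplus B_n$ by $\mu_n(x,y)=\diag(x,\theta y)$ and $\nu_n(x)=(x,\theta x)$. Since $\theta^2\approx\id$, the map $\nu_{n+1}\mu_n$ is approximately unitarily equivalent to $\Lambda_n$, and $\mu_n\nu_n$ is approximately unitarily equivalent to $x\mapsto\diag(x,x)$. A second intertwining gives $B\rtimes\Z/2\cong M\otimes A\cong A$.
\end{proof}

\end{document}
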